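\documentclass[a4paper]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\bF}{\mathbb F}
\newcommand{\bL}{\mathbb L}
\newcommand{\bP}{\mathbb P}
\newcommand{\bY}{\mathbb Y}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\interior}{int}

\title{Split intervals and the characterization of the Fra\"iss\'e fence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Basso and Camerlo which characterizes the Fra\"iss\'e fence among smooth fences.
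Given a smooth fence with their endpoint property, we double its points at a generic countable set of heights and check directly that the result is the projective Fra\"iss\'e limit of the finite Hasse forests.
The converse follows from an explicit example.
The construction also recovers their description of smooth fences as the spaces approximated by finite disjoint unions of finite chains.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we give a new proof of the topological characterization of the \emph{Fra\"iss\'e fence}.
This space was defined by Basso and Camerlo \cite{BC21}, within the projective Fra\"iss\'e theory of Irwin and Solecki \cite{IS06}, as the natural quotient of the limit of the family $\cF$ of finite Hasse forests.
They prove in \cite[Theorem 5.3]{BC21} that a smooth fence $Y$ is homeomorphic to it exactly when the following holds:
\begin{itemize}
\item[$(*)$] if some connected component of $Y$ meets both of the open sets $O,O'\subseteq Y$, then some arc component of $Y$ has one endpoint in $O$ and the other in $O'$.
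\end{itemize}
This is the criterion by which \v{C}in\v{c}, Darji and Vejnar \cite{CDV26} recognize the Fra\"iss\'e fence in their work on its dynamics.

The argument of \cite{BC21}, the only one we know of, has two stages.
First $Y$ is approximated by a projective sequence of finite structures.
For this, $Y$ is deformed by an infinite composition of homeomorphisms, built with the Kat\v{e}tov--Tong insertion theorem.
Then the sequence is shown to be fundamental.
This uses irreducible maps, the behavior of endpoints along the sequence, and lower bounds on the sizes of preimages under the bonding maps.

We neither deform $Y$ nor work with an approximating sequence.
We draw $Y$ in $2^{\N}\times\R$ and split in two each point whose height lies in a countable dense set $D$.
The resulting structure $\bY$ retracts onto finitely many of its vertical fibers (Lemma \ref{retract}), so its maps to finite structures can be constructed one fiber at a time, where they are step functions.
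An accidental coincidence between $D$ and the heights of endpoints could produce relations in $\bY$ which open subsets of $Y$ do not detect; a generic choice of $D$ rules this out (Lemma \ref{generic}).
Property $(*)$ then gives the extension property, so $\bY$ is the limit of $\cF$.
For the other implication it is now enough to exhibit one smooth fence satisfying $(*)$, and we do so by a formula.
The amalgamation property of $\cF$ and the transitivity of the edge relation of its limit, which have separate proofs in \cite{BC21}, come out as consequences.

From \cite{BC21} we keep the choice of coordinates on a smooth fence, the idea of lifting maps along single chains, and that of reserving an arc component for each chain to be covered.
None of the results of that paper is assumed.
Splitting points of the line is a classical device, which goes back to the double arrow space; for the arc as a quotient of a projective Fra\"iss\'e limit see \cite{BC17}.

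Other ingredients have precedents in the theory of fans.
The uniqueness of the Lelek fan \cite{Ch89,BO90} is the model for the theorem, and that fan has been treated by Fra\"iss\'e methods in \cite{BK15,KK17,BBV24}.
Small retractions onto finite subfans go back to Fugate \cite{Fu71}; for smooth fans see also \cite{KK17} and \cite[Corollary 5.9]{Ki26}.
Lemma \ref{retract} is their counterpart for $\bY$.
Our example is a two-sided variant of the representation of complete Erd\H{o}s space by subsums of the harmonic series (see \cite{Di05,DvM09}).

The paper is organized as follows.
Section \ref{sec:terms} recalls the standard criterion for being a projective Fra\"iss\'e limit.
Section \ref{sec:forests} deals with maps from a single fiber to a Hasse forest.
In Section \ref{sec:fences} we construct $\bY$ and, as a by-product, obtain the approximation theorem of \cite{BC21}.
The characterization, Theorem \ref{main}, is proved in Section \ref{sec:fraisse}.

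\section{Terminology and background}\label{sec:terms}

Fences and structures are assumed to be nonempty.
By a \emph{structure} we mean a zero-dimensional compact metrizable space with two closed reflexive binary relations $R$ and $\le$.
A \emph{morphism} is a continuous map preserving both relations.
It is an \emph{epimorphism} if, for each of the two relations, every related pair in the target is the image of a related pair.
An \emph{isomorphism} is a bijective epimorphism.

If $\alpha$ and $\beta$ are epimorphisms onto finite structures and $\alpha=\varphi\beta$, then $\varphi$ is an epimorphism.
Suppose that $\alpha_n\colon A\to P_n$ are epimorphisms onto finite structures, each factoring through the next, and that the diameters of their point preimages tend uniformly to $0$.
Since the relations of $A$ are closed, $(\alpha_n)_n$ is then an isomorphism of $A$ with the projective limit of the $P_n$, on which the relations are defined coordinatewise.

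A family $\cG$ of finite structures which contains the one-point structure is a \emph{projective Fra\"iss\'e family} if it has amalgamation: for any epimorphisms $\varphi_i\colon Q_i\to P$ in $\cG$, $i=1,2$, there are epimorphisms $\chi_i\colon T\to Q_i$ in $\cG$ with $\varphi_1\chi_1=\varphi_2\chi_2$.
A \emph{projective Fra\"iss\'e limit} of $\cG$ is a structure $\bL$ such that:
\begin{itemize}
\item[(L1)] each member of $\cG$ is an epimorphic image of $\bL$;
\item[(L2)] each continuous map from $\bL$ to a finite discrete set factors through an epimorphism onto a member of $\cG$;
\item[(L3)] any two epimorphisms from $\bL$ onto the same member of $\cG$ differ by an automorphism of $\bL$.
\end{itemize}
Together, (L1) and (L3) imply the \emph{extension property}:
\begin{itemize}
\item[(L3$'$)] if $P,Q\in\cG$ and $\psi\colon\bL\to P$, $\varphi\colon Q\to P$ are epimorphisms, then $\psi=\varphi\theta$ for some epimorphism $\theta\colon\bL\to Q$.
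\end{itemize}
The following is standard (see \cite{IS06} and \cite[Lemma 3]{Pa16}); we recall its proof.

\begin{lemma}\label{criterion}
Let $\cG$ be a family of finite structures containing the one-point structure, and let $\bL$ satisfy \textup{(L2)} and \textup{(L3$'$)}.
Then $\cG$ is a projective Fra\"iss\'e family and $\bL$ is its unique projective Fra\"iss\'e limit, up to isomorphism.
\end{lemma}

\begin{proof}
Taking $P$ to be a point in (L3$'$) gives (L1).
To amalgamate $\varphi_1,\varphi_2$, lift an epimorphism $\bL\to P$ to $Q_1$ and to $Q_2$, and factor both lifts through one epimorphism $\bL\to T$ by (L2).

Let $\bL'$ also satisfy (L2) and (L3$'$), and let $\alpha_0\colon\bL\to P_0$ and $\alpha'_0\colon\bL'\to P_0$ be epimorphisms, with $P_0\in\cG$.
For even $n$, use (L2) to write $\alpha_n=\varphi_n\alpha_{n+1}$, where the epimorphism $\alpha_{n+1}\colon\bL\to P_{n+1}$ has point preimages of diameter less than $2^{-n}$; then use (L3$'$) to write $\alpha'_n=\varphi_n\alpha'_{n+1}$.
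For odd $n$, exchange the roles of $\bL$ and $\bL'$.
This identifies both structures with the projective limit of the $P_n$, and so gives an isomorphism $h\colon\bL\to\bL'$ with $\alpha'_0h=\alpha_0$.
Both (L3) and uniqueness follow.
\end{proof}

\section{Hasse forests and split intervals}\label{sec:forests}

\begin{definition}
A finite structure is a \emph{Hasse forest} if $\le$ is a partial order, $R$ relates two distinct points exactly when one is an immediate successor of the other, and the graph so obtained has no cycles.
We write $\cF$ for the family of finite Hasse forests, and $\cF_0$ for the subfamily of disjoint unions of chains.
\end{definition}

Let $a\le b$ in a Hasse forest.
Each element of the interval $[a,b]$ lies on an increasing $R$-path from $a$ to $b$, and there is only one such path.
So $[a,b]$ is that path, and in particular a chain.
It follows that a morphism $\varphi$ between Hasse forests maps $[a,b]$ \emph{onto} $[\varphi(a),\varphi(b)]$.

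Given a countable dense set $D\subseteq\R$, let $\R_D$ be the linear order obtained from $\R$ by replacing each $d\in D$ with two consecutive points $d^-<d^+$.
We give it the order topology; the intervals $[d^+,e^-]$, for $d<e$ in $D$, form a countable basis of compact open sets.
Let $\pi\colon\R_D\to\R$ be the natural map.
A point $t$ is \emph{simple} if $\pi(t)\notin D$.
The simple points are dense in $\R_D$.

\begin{definition}
A \emph{split interval} is a set $L=\pi^{-1}(I)$, where $I\subseteq\R$ is a compact interval, possibly a point.
It is a structure with the order of $\R_D$ and with $s\mathrel{R}t$ meaning $\pi(s)=\pi(t)$.
\end{definition}

Cutting $L$ between $d^-$ and $d^+$, for finitely many $d\in D\cap I$, divides it into nonempty clopen intervals, which we call \emph{blocks}.
By compactness, any clopen partition of $L$ is refined by a division into blocks.
Since $d^-\mathrel{R}d^+$, collapsing each block to a point is an epimorphism onto a chain in $\cF_0$.
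All blocks except possibly the first and the last are infinite, and an infinite block can be divided further into any positive finite number of blocks.

If $f\colon L\to P$ is a morphism and $P\in\cF$, the nonempty point preimages of $f$ are clopen and convex, so they form a division into blocks.
The values on successive blocks form an increasing $R$-path.
Hence
\begin{equation}\label{image}
f\text{ is an epimorphism onto the interval }[f(\min L),f(\max L)].
\end{equation}

\begin{lemma}\label{lift}
Let $\varphi\colon Q\to P$ be an epimorphism in $\cF$, let $L$ be a split interval, and let $f\colon L\to P$ be a morphism with image $[a,b]$.
\begin{enumerate}
\item There is a morphism $g\colon L\to Q$ with $\varphi g=f$.
\item If $f^{-1}(a)$ and $f^{-1}(b)$ are infinite, and $a'\le b'$ are preimages of $a,b$ under $\varphi$, then $g$ can be chosen with image $[a',b']$.
\end{enumerate}
\end{lemma}

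\begin{proof}
For (1), choose preimages $a'\le b'$ of $a,b$ with $[a',b']$ minimal; then each of $a,b$ has just one preimage in $[a',b']$.
In both cases $\varphi$ maps the chain $[a',b']$ monotonically onto $[a,b]$, and for each $c\in[a,b]$ we can divide the block $f^{-1}(c)$ into as many blocks as $c$ has preimages in $[a',b']$.
Let $g$ send the resulting blocks, in order, to the elements of $[a',b']$.
\end{proof}

\section{Fences}\label{sec:fences}

\begin{definition}[\cite{BC21}]
A compact metrizable space $Y$ is a \emph{fence} if each of its connected components is a point or an arc; those of the second kind are its \emph{arc components}.
It is \emph{smooth} if some closed partial order $\preceq$ on $Y$ is total on every component.
Such an order is \emph{strongly compatible} if points of distinct components are incomparable.
\end{definition}

We put coordinates on a smooth fence $(Y,\preceq)$ as in \cite[Theorem 4.2]{BC21}.
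The characteristic functions of the countably many clopen subsets of $Y$ define a continuous map $\xi$ of $Y$ onto a closed set $X\subseteq 2^{\N}$.
Its point preimages are the quasi-components of $Y$, which by compactness are the components.
By \cite{Ca68}, a compact metrizable space with a closed partial order has a continuous order-preserving injection $(e_n)_n$ into $[0,1]^{\N}$, ordered coordinatewise.
The \emph{height} $h=\sum_n2^{-n}e_n$ is then continuous and strictly increasing, so $(\xi,h)$ is an embedding.

We may thus assume that $Y\subseteq X\times\R$, that each section $Y_x=\{t\mid(x,t)\in Y\}$ is a nonempty compact interval, and that the components are the sets $\{x\}\times Y_x$, ordered by height.
The interior of a section is always taken in $\R$.

\begin{definition}
The \emph{splitting} of $Y$ along a countable dense set $D\subseteq\R$ is
\[
\bY=\{(x,t)\in X\times\R_D\mid \pi(t)\in Y_x\}.
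\]
Each \emph{fiber} $\bY_x=\{x\}\times\pi^{-1}(Y_x)$ has the relations of a split interval, and points of distinct fibers are unrelated.
For $S\subseteq X$ put $\bY_S=\bigcup_{x\in S}\bY_x$.
\end{definition}

The space $\bY$ is closed in some $X\times[d^+,e^-]$ and its relations are closed, so it is a structure.
The continuous surjection $p\colon\bY\to Y$, $p(x,t)=(x,\pi(t))$, identifies exactly the $R$-related points.
Therefore $R$ is an equivalence relation on $\bY$ and $\bY/R$ is homeomorphic to $Y$.
We call $(x,t)\in\bY$ simple if $t$ is; such a point is the only preimage of $p(x,t)$.

\begin{lemma}\label{retract}
Let $\psi$ be a continuous map from $\bY$ to a finite discrete set, and let $S_0\subseteq X$ be finite.
There are a finite set $S$ with $S_0\subseteq S\subseteq X$ and a morphism $\rho\colon\bY\to\bY_S$ which is the identity on $\bY_S$ and satisfies $\psi\rho=\psi$.
In particular $\rho$ is an epimorphism.
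\end{lemma}

\begin{proof}
For $x\in X$, write $\pi^{-1}(Y_x)=[l_x,r_x]$ and define
\[
\rho_x(z,t)=\bigl(x,\max\{l_x,\min\{t,r_x\}\}\bigr).
\]
This is a morphism $\bY\to\bY_x$ which is the identity on $\bY_x$.
The set where $\psi\rho_x\neq\psi$ is compact and misses $\bY_x$, so $x$ has a clopen neighborhood $U_x$ such that $\psi\rho_x=\psi$ on $\bY_{U_x}$.

Choose a finite $S\supseteq S_0$ such that the sets $U_x$, $x\in S$, cover $X$.
Shrink them to a clopen partition $(V_x)_{x\in S}$ with $x\in V_x\subseteq U_x$: give the points of $S$ small disjoint clopen neighborhoods, and assign each remaining point to the first $U_x$ containing it.
Let $\rho=\rho_x$ on $\bY_{V_x}$.
Since related points lie in the same fiber, $\rho$ is a morphism.
\end{proof}

\begin{corollary}\label{ltwo}
The structure $\bY$ satisfies \textup{(L2)} for $\cF_0$.
\end{corollary}

\begin{proof}
Given $\psi$, take $S$ and $\rho$ as above and divide each fiber of $\bY_S$ into blocks on which $\psi$ is constant.
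Collapsing the blocks is an epimorphism $g$ from $\bY_S$ onto a member of $\cF_0$, and $\psi=\psi\rho$ factors through $g\rho$.
\end{proof}

So far $D$ was arbitrary; we now choose it.
Let $Z\subseteq Y$ be the complement of the closure of the union of the arc components.
For an epimorphism $\psi\colon\bY\to P$ onto a finite structure and $a\in P$, consider the open set
\[
O_a=Y\setminus p\bigl[\psi^{-1}(P\setminus\{a\})\bigr]=\{y\in Y\mid p^{-1}(y)\subseteq\psi^{-1}(a)\}.
\]

\begin{lemma}\label{generic}
Suppose that $h[Z]$ is countable, for instance that $Z$ is empty.
Then $D$ can be chosen so that the pairs of simple points are dense in $\{(u,v)\in\bY^2\mid u\le v\}$.
For such a $D$, if $\psi\colon\bY\to P$ is an epimorphism onto a finite structure and $a\le b$ in $P$, then some component of $Y$ contains points $y\preceq y'$ with $y\in O_a$, $y'\in O_b$.
\end{lemma}

\begin{proof}
Regard the increasing affine maps $\alpha\colon\R\to\R$ as the points of an open half-plane.
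For clopen $U\subseteq X$ and $q,q'\in\Q$, the set
\[
W(U,q,q')=\{\alpha\mid \alpha(q),\alpha(q')\in\interior Y_z\text{ for some }z\in U\}
\]
is open, so its boundary is nowhere dense.
By Baire's theorem there is an $\alpha$ which lies on none of these countably many boundaries, and on none of the lines $\alpha(q)=c$ with $q\in\Q$, $c\in h[Z]$.
Let $D=\alpha[\Q]$.
We claim that, for every clopen $U\subseteq X$ and $x\in U$,
\begin{equation}\label{position}
d,d'\in D\cap Y_x\ \Longrightarrow\ d,d'\in\interior Y_z\text{ for some }z\in U.
\end{equation}
Write $d=\alpha(q)$, $d'=\alpha(q')$.
By the choice of $\alpha$, it suffices to find elements of $W(U,q,q')$ arbitrarily close to $\alpha$.
If $d\ne d'$, compose $\alpha$ with a slight contraction about $(d+d')/2$.
If $d=d'$, then $(x,d)\notin Z$, so there are points $(z,t)$ arbitrarily close to $(x,d)$ with $t\in\interior Y_z$; compose $\alpha$ with the translation by $t-d$.
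This proves \eqref{position}.

Now let $(x,s)\le(x,t)$ be points of $\bY$, not both simple.
We reach a pair of simple points by arbitrarily small moves.
If one of $s,t$ is simple, move it towards the other so that both $\pi(s)$ and $\pi(t)$ lie in $D$.
By \eqref{position}, replace $x$ with a nearby $z$ such that $s,t$ lie in the open set $\pi^{-1}(\interior Y_z)$.
Finally approximate $s,t$ by simple points $s'\le t'$ of that set.

For the last assertion, the pairs $u\le v$ with $\psi(u)=a$ and $\psi(v)=b$ form a nonempty relatively open subset of the order of $\bY$.
Take such a pair with $u,v$ simple, and let $y=p(u)$, $y'=p(v)$.
\end{proof}

\subsection{Approximation by \texorpdfstring{$\cF_0$}{F0}}

We pause to deduce the approximation theorem \cite[Theorems 4.4 and 4.6]{BC21}; it is not used in Section \ref{sec:fraisse}.
A continuous surjection is \emph{irreducible} if it is not onto when restricted to any proper closed subset.

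\begin{theorem}
A space $Y$ is a smooth fence if and only if it is homeomorphic to $\bP/R$, where $\bP$ is the projective limit of a sequence of epimorphisms $P_{n+1}\to P_n$ in $\cF_0$ and $R$ is an equivalence relation on $\bP$.
Given a strongly compatible order $\preceq$ on $Y$, one can arrange that the quotient map $p\colon\bP\to Y$ and the projections $\psi_n\colon\bP\to P_n$ satisfy:
\begin{itemize}
\item[(a)] $p$ is irreducible;
\item[(b)] $p\times p$ maps $\le$ onto $\preceq$;
\item[(c)] $a\le b$ in $P_n$ if and only if $y\preceq y'$ for some $y\in\interior p[\psi_n^{-1}(a)]$ and $y'\in\interior p[\psi_n^{-1}(b)]$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $Y$ be a smooth fence.
Each point of the open set $Z$ is a component of $Y$, so has a basis of clopen neighborhoods.
Hence $Z$ is a disjoint union of countably many clopen sets $C_n\subseteq Y$.
On $C_n$, replace $h$ by a locally constant function within $2^{-n}$ of it.
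The new height is continuous and is unchanged on arc components, so it again gives coordinates on $Y$, and now $h[Z]$ is countable.

Let $\bP=\bY$, with $D$ as in Lemma \ref{generic}.
By repeated use of Corollary \ref{ltwo}, this is the projective limit of a sequence in $\cF_0$.
Item (b) is clear, and (a) holds since simple points are dense.
The open set $p^{-1}(\interior p[\psi_n^{-1}(a)])\setminus\psi_n^{-1}(a)$ contains no simple point, so it is empty.
Thus $\interior p[\psi_n^{-1}(a)]=O_a$, and (c) follows from (b) and Lemma \ref{generic}.

Conversely, let $\bP$ be a limit as in the statement, with quotient map $p$.
Two points are comparable exactly when all their coordinates are.
So $\bP$ is a disjoint union of mutually incomparable closed chains, any two of which are separated by an $R$-invariant clopen set.
Let $u<v$.
If $u\mathrel{R}v$, no point lies strictly between them, since none does in any coordinate.
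Otherwise some $c$ lies strictly between $\psi_n(u)$ and $\psi_n(v)$ for some $n$.
Then $c$ has a preimage in $[\psi_m(u),\psi_m(v)]$ for all $m\ge n$, and compactness gives $w$ with $u<w<v$.
So $p$ identifies exactly the consecutive points of each chain.
The image of $\le$ is therefore a closed partial order, which is a dense total order on the image of each chain.
A compact metrizable space with a closed dense total order is a point or an arc.
Hence these images are the components of $\bP/R$, which is a smooth fence.
\end{proof}

\section{The Fra\"iss\'e fence}\label{sec:fraisse}

We come to the characterization \cite[Theorem 5.3]{BC21}.
The statement includes the facts needed to define the Fra\"iss\'e fence $\bF/R$.

\begin{theorem}\label{main}
Both $\cF$ and $\cF_0$ are projective Fra\"iss\'e families, and they have the same limit $\bF$.
The relation $R$ is an equivalence relation on $\bF$, and $\bF/R$ is a smooth fence.
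A smooth fence is homeomorphic to $\bF/R$ if and only if it satisfies $(*)$.
\end{theorem}

Two lemmas remain to be proved.
If $Y$ satisfies $(*)$, then taking $O=O'=Z$ shows that $Z$ is empty, so Lemma \ref{generic} applies to $Y$.

\begin{lemma}\label{extension}
If the smooth fence $Y$ satisfies $(*)$ and $D$ is as in Lemma \ref{generic}, then $\bY$ satisfies \textup{(L3$'$)} for $\cF$.
\end{lemma}

\begin{proof}
Let $\psi\colon\bY\to P$ and $\varphi\colon Q\to P$ be epimorphisms, with $P,Q\in\cF$.
Consider a pair $a'\le b'$ in $Q$, with images $a\le b$ in $P$.
By Lemma \ref{generic} and $(*)$, some arc component $J$ has one endpoint in $O_a$ and the other in $O_b$.
There are infinitely many such components, because after removing finitely many points from $O_a$ and $O_b$ we still have open sets meeting $J$, to which $(*)$ applies.
If $\{x\}\times Y_x$ is one of them, then $\psi[\bY_x]=[a,b]$ by \eqref{image}.
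Moreover $a$ and $b$ have infinite preimages in $\bY_x$, as $O_a$ and $O_b$ are open.
So Lemma \ref{lift}(2) gives a morphism $g_x\colon\bY_x\to Q$ with image $[a',b']$ such that $\varphi g_x=\psi$ on $\bY_x$.

Choose such an $x$ and $g_x$ for each pair $a'\le b'$, using distinct points $x$ for distinct pairs, and let $S_0$ be the set of chosen points.
Take $S\supseteq S_0$ and $\rho$ as in Lemma \ref{retract}.
For $x\in S\setminus S_0$, Lemma \ref{lift}(1) gives a morphism $g_x\colon\bY_x\to Q$ with $\varphi g_x=\psi$ on $\bY_x$.
The union of the $g_x$ is a morphism $g\colon\bY_S\to Q$.
It is an epimorphism by \eqref{image}, since each related pair of $Q$ lies in an interval and each interval is the image of a fiber.
Thus $\theta=g\rho$ is an epimorphism, and $\varphi\theta=\psi\rho=\psi$.
\end{proof}

Let $C$ be the Cantor space of all sets of positive integers, and for $A\in C$ let $\sigma(A)=\sum_{n\in A}1/n\in[0,\infty]$.

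\begin{lemma}\label{example}
The space
\[
H=\bigl\{(A,B,t)\in C\times C\times\R\bigm|\sigma(A)\le t\le\sqrt2-\sigma(B)\bigr\}
\]
is a smooth fence satisfying $(*)$.
\end{lemma}

\begin{proof}
As $\sigma$ is lower semicontinuous, $H$ is closed in $C\times C\times[0,\sqrt2]$.
Its components are its nonempty vertical sections, and the vertical order shows that it is a smooth fence.

Let $O,O'$ be open subsets of $H$ containing $(A,B,t)$ and $(A,B,t')$, respectively.
Replacing $A$ and $B$ by long finite initial segments can only enlarge the section, so we may assume that they are finite.
Then $\sigma(A)+\sigma(B)$ is rational, so the section is an arc.
Moving $t$ slightly we may assume $t\ne t'$, and by symmetry $t<t'$.

The harmonic series diverges and its terms tend to $0$, so every nonnegative real is a subsum of each of its tails.
For any $N$ we can therefore add integers greater than $N$ to $A$ and $B$ to obtain sets $A',B'$ with $\sigma(A')=t$ and $\sigma(B')=\sqrt2-t'$.
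The section over $(A',B')$ is $[t,t']$, and for large $N$ its endpoints lie in $O$ and $O'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Y$ be any smooth fence satisfying $(*)$, and split it as in Lemma \ref{generic}.
By Corollary \ref{ltwo} and Lemma \ref{extension}, $\bY$ satisfies (L2) and (L3$'$) for both $\cF$ and $\cF_0$.
Such a $Y$ exists by Lemma \ref{example}, so Lemma \ref{criterion} shows that both families are projective Fra\"iss\'e, with a common limit $\bF$, and that $\bY$ is isomorphic to $\bF$ for every such $Y$.
Hence $R$ is an equivalence relation on $\bF$, and every smooth fence satisfying $(*)$ is homeomorphic to $\bF/R$.

In particular $\bF/R$ is homeomorphic to $H$.
So it is a smooth fence, and every space homeomorphic to it satisfies $(*)$.
\end{proof}

\end{document}
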